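\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\begin{document}

\title{Skorokhod embedding for multi-dimensional martingales\\ under nonlinear expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Let $B$ be a $G$-Brownian motion in $\R^d$, $d\ge2$. Assume that its set $\Gamma$ of covariance matrices is non-degenerate, is rotation invariant and contains a non-scalar matrix. Put $\lambda=\min_{a\in\Gamma}\lambda_{\min}(a)/\tr a$. We ask for which laws $\mu$ a single quasi-continuous stopping time $\tau$ gives $B_\tau\sim\mu$ in every volatility scenario. If $\lambda\le1/(d+2)$, only $\mu=\delta_0$ is possible. If $\lambda>1/(d+2)$, the weak closure of these laws consists exactly of the $\mu$ with
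\[
\int|y-z|^{2-1/\lambda}\,\mu(dz)\le|y|^{2-1/\lambda},\qquad y\neq0 .
\]
Every law that has a continuous potential and satisfies this inequality with a margin is embedded exactly. We deduce a sharp theorem of Dambis--Dubins--Schwarz type. For $1/(d+2)<\lambda<1/d$, every continuous local martingale with $d\qv Y\ge\lambda\tr[d\qv Y]I$ and unbounded quadratic variation becomes, after a randomized time change, the isotropic stable process of index $d+2-1/\lambda$.

\medskip
\noindent\textbf{Key words:} Nonlinear expectation, $G$-Brownian motion, Skorokhod embedding, Quasi-continuous stopping times, Riesz potentials, Stable processes.

\noindent\textbf{AMS 2020 subject classifications:} 60G65, 60G40, 60G44, 60G52, 31B15.

\section{Introduction}

Let $B$ be the canonical process on the space of continuous paths in $\R^d$, and let $\Gamma$ be a compact convex set of positive definite matrices. Write $\cP_\Gamma$ for the family of laws under which $B$ is a martingale with $B_0=0$ and $d\qv B_t/dt\in\Gamma$. Under $\hat{\mathbb E}=\sup_{P\in\cP_\Gamma}E_P$, the process $B$ is the $G$-Brownian motion of Peng \cite{Peng}. This paper is about the Skorokhod embedding problem for $B$: given a probability measure $\mu$ on $\R^d$, find a stopping time $\tau$ such that
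\begin{equation}\label{SEP}
\hat{\mathbb E}[\varphi(B_\tau)]=\int\varphi\,d\mu\qquad\text{for all }\varphi\in C_b(\R^d).
\end{equation}
Thus one rule has to produce the law $\mu$ under every $P\in\cP_\Gamma$, although the volatility may react both to the path and to the rule. We also want $\tau$ to be quasi-continuous in the sense of Denis, Hu and Peng \cite{DHP}, so that stopping at $\tau$ keeps us inside the $G$-stochastic calculus.

The standard examples of quasi-continuous stopping times are exit times. Song \cite{Song} treated one-dimensional $G$-martingales, and Liu, Peng and Wang \cite{LPW} treated $G$-SDEs. Liu \cite{Liu} proved a general theorem for multi-dimensional semimartingales under a weakly compact family, based on the non-degeneracy condition
\begin{equation}\label{shape}
d\qv Y_t\ge\lambda\,\tr[d\qv Y_t]\,I .
\end{equation}
These results establish the regularity of a given stopping time. Problem \eqref{SEP} asks what regular stopping times can achieve. In \cite{Liu} it only matters that $\lambda$ is positive. Here its value determines the answer.

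In the linear theory the embedding problem was solved by Rost \cite{Rost}; see \cite{Obloj} for a survey. For Brownian motion in dimension $d\ge3$, a law can be embedded by a randomized stopping time if and only if its Newtonian potential lies below that of $\delta_0$. Baxter and Chacon \cite{BC74} and Falkner \cite{Falkner} gave conditions for non-randomized embeddings. If $d=1$, or if $\Gamma$ consists of scalar matrices, the Dambis--Dubins--Schwarz theorem \cite[Chap.~V]{RY} turns $B$ into a Brownian motion under every $P$, and the linear theory applies. For other $\Gamma$ this reduction fails, and we know of no earlier solution of \eqref{SEP} for any $\mu\ne\delta_0$.

Our main result is a counterpart of Rost's theorem. Let $\Gamma$ be rotation invariant, let $\lambda<1/d$ be the best constant in \eqref{shape} for $B$, and put $\beta=1/\lambda-2$. We show that the Newtonian kernel has to be replaced by the Riesz kernel $|y|^{-\beta}$. If $\beta\ge d$, no law other than $\delta_0$ can be embedded. If $\beta<d$, the laws embedded by quasi-continuous stopping times form a dense subset of the laws whose Riesz potential lies below that of $\delta_0$, and we give an explicit condition for exact embedding. For $\Gamma=\{\underline\sigma^2I\le a\le\overline\sigma^2I\}$, a non-trivial embedding exists if and only if
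\[
\overline\sigma^2/\underline\sigma^2<(d+1)/(d-1).
\]
The existence part holds for general nonlinear martingales satisfying \eqref{shape}. It also has a consequence for a single probability measure: a continuous local martingale with \eqref{shape} contains, as a time change, the isotropic stable process of index $d-\beta$, and this index is optimal. The limiting case $\lambda=1/d$ is the classical time change of conformal martingales.

The link between \eqref{shape} and Riesz kernels goes back to Landis \cite{Landis}. He used the fact that $|y|^{-\beta}$ is a subsolution of all the corresponding elliptic operators, and $\beta<d$ is known as the Cordes--Landis condition. Our proof has two further ingredients. The main one is an exact embedding of one particular law. As in \cite{CK,Eldan}, we construct the conditional law of $B_\tau$ as a measure-valued martingale. We represent this law by the occupation density of a heavy-tailed random walk. By the subsolution property, whatever the volatility does, the correction it causes in this density is nonnegative away from the current position. Near the position a repair is needed, and we show that each repair gives a proportional chance of stopping. Hence the total repair is bounded, and it can be absorbed by a smoothing kernel kept in reserve. The second ingredient is a sweeping procedure in the manner of \cite{BC74,CW}, which passes from this law to general laws.

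Section 2 fixes the framework and the kernels. Section 3 states the main results and reduces them to the embedding of one law, which is carried out in Section 4. Section 5 contains examples and counterexamples.

\section{Nonlinear expectation and Riesz potentials}

\subsection{The probabilistic framework}

Let $\Omega$ be the space of continuous paths in a Euclidean space that start from $0$, with the topology of locally uniform convergence. Let $\cP$ be a weakly compact family of probability measures on $\Omega$, and put $c=\sup_{P\in\cP}P$. A set is \emph{polar} if its capacity $c$ is zero, and \emph{q.s.}\ means outside a polar set. We use the right-continuous natural filtration $(\cF_t)$, augmented by the polar sets. Each stopping time agrees q.s.\ with a stopping time of the unaugmented right-continuous filtration. All stopping times below are q.s.\ finite.

A map $X$ from $\Omega$ to a metric space is \emph{quasi-continuous} if, after a change on a polar set, it has the following property: for every $\eps>0$ its restriction to some closed set $F$ with $c(F^c)<\eps$ is continuous.

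\begin{lemma}\label{qc}
\begin{description}
\item[\rm(i)] Let $X$ be quasi-continuous, let $E_0$ be a $G_\delta$ set with $X\in E_0$ q.s., and let $f$ be continuous on $E_0$. Then $f(X)$ is quasi-continuous. This applies in particular when $f$ is q.s.\ continuous at $X$.
\item[\rm(ii)] A limit in capacity of real quasi-continuous random variables is quasi-continuous.
\item[\rm(iii)] Let $\Phi:\Omega\to\Omega'$ be quasi-continuous with $P\circ\Phi^{-1}\in\cP'$ for all $P\in\cP$. If $X$ is quasi-continuous for $\cP'$, then $X\circ\Phi$ is quasi-continuous for $\cP$.
\end{description}
\end{lemma}

\begin{proof}
For (i) we argue as in \cite{Song,Liu}. If $X$ is continuous on a closed set $F$, then $F\cap\{X\notin E_0\}$ is a countable union of closed polar sets. By weak compactness each of them lies in an open set of arbitrarily small capacity, and we remove these open sets from $F$. For (ii) see \cite[Section 4.1]{Liu}. For (iii), if $\Phi$ and $X$ are continuous on closed sets $F$ and $F'$, then $X\circ\Phi$ is continuous on the closed set $F\cap\Phi^{-1}(F')$.
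\end{proof}

Under a single measure $P$, finite random times $(T_i)$ on an extension of the probability space are called \emph{randomized stopping times} if, for each $s$, the conditional law of $(T_i\wedge s)_i$ given $\cF_\infty$ is $\cF_s$-measurable. They are then stopping times of a larger filtration in which all martingales remain martingales.

The family $\cP_\Gamma$ is weakly compact and represents the $G$-expectation \cite{DHP,DNS}. For this family $\qv B$ is quasi-continuous as a path-valued map \cite[Section 4.2]{Liu}. We use three stability properties; see \cite[Section 4]{NvH} for the last two. Let $P\in\cP_\Gamma$.
\begin{itemize}
\item The law of $(r^{-1}B_{r^2t})_{t\ge0}$ belongs to $\cP_\Gamma$.
\item For a stopping time $\sigma$, the conditional law of $\vartheta_\sigma:=B_{\sigma+\cdot}-B_\sigma$ given $\cF_\sigma$ belongs a.s.\ to $\cP_\Gamma$.
\item Pasting $P$ with a measurable $\cP_\Gamma$-valued kernel, at a stopping time of the raw natural filtration, gives an element of $\cP_\Gamma$.
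\end{itemize}
We write $\Gamma_\lambda=\{a:\ \tr a=1,\ a\ge\lambda I\}$ and $\cP_\lambda=\cP_{\Gamma_\lambda}$.

\subsection{Kernels}

Let $d\ge2$. Unless stated otherwise,
\[
\frac1{d+2}<\lambda<\frac1d,\qquad \beta=\frac1\lambda-2,\qquad \alpha=d-\beta\in(0,2).
\]
Constants $C,C_0,C_1,c_0,c_1$ depend only on $d$ and $\lambda$. We write $\|\cdot\|$ for the norm of $L^1(\R^d)$, and
\[
f_x=f(\cdot-x),\qquad f^{(r)}=r^{-d}f(\cdot/r),\qquad \varpi(y)=(1+|y|)^{-d-\alpha},\qquad a:b=\tr(ab).
\]
For $s>0$ and $y\ne0$,
\begin{equation}\label{landis}
a:D^2|y|^{-s}=s|y|^{-s-2}\Big((s+2)\frac{ay\cdot y}{|y|^2}-\tr a\Big).
\end{equation}
This is nonnegative when $a\in\Gamma_\lambda$ and $s\ge\beta$.

Let $A=-(-\Delta)^{\alpha/2}$, with symbol $-|\xi|^\alpha$. Let $k$ be the multiple of $|y|^{-\beta}$ with Fourier transform $|\xi|^{-\alpha}$, and let $U\mu=k*\mu$ be the Riesz potential of $\mu$. A finite measure is determined by its potential. We shall need the \emph{domination principle} \cite[Theorem 1.29]{Landkof}: if $\int U\pi\,d\pi<\infty$ and $U\pi\le U\mu$ holds $\pi$-a.e., then $U\pi\le U\mu$ everywhere.

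Let $p_t$ be the stable density with Fourier transform $e^{-t|\xi|^\alpha}$. Then $k=\int_0^\infty p_t\,dt$ and $p_t(y)\asymp t(t^{1/\alpha}+|y|)^{-d-\alpha}$, see \cite{BG}. The probability density $J=\int_0^\infty e^{-t}p_t\,dt$ therefore satisfies
\begin{equation}\label{J}
AJ=J-\delta_0,\qquad C^{-1}\varpi(y)\le J(y)\le C|y|^{-d-\alpha},\qquad J^{(r)}*\varpi\le C\varpi\quad(r\le1).
\end{equation}
For the last bound, split the convolution at $|z|=|y|/2$. The next lemma uses a truncation of $k$ similar to the one in \cite{Silvestre}.

\begin{lemma}\label{kernel}
There is a smooth probability density $h$ with the following properties.
\begin{description}
\item[\rm(i)] $g:=k-Uh$ is nonnegative, integrable and vanishes for $|y|\ge1$, and $h=\delta_0+Ag$.
\item[\rm(ii)] $h\asymp\varpi$ and $|Dh|+|D^2h|\le Ch$.
\item[\rm(iii)] $\psi:=h+Uh$ satisfies $\psi-J*\psi=h$. Its Hessian is bounded and integrable with $\int D^2\psi=0$, and $a:D^2\psi(y)\ge0$ for $|y|\ge2$ and $a\in\Gamma_\lambda$.
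\end{description}
\end{lemma}

\begin{proof}
Let $F$ be smooth, concave, nondecreasing and eventually constant on $[0,\infty)$, with $F(s)=s$ up to the value of $k$ on the unit sphere. Then $\bar k=F(k)$ is smooth, $\bar k\le k$, and $\bar k=k$ for $|y|\ge1$. Put $g=k-\bar k$ and $h=-A\bar k=\delta_0+Ag$. Since $Ak(y)=0$ for $y\ne0$, we have, with a constant $c_{d,\alpha}>0$,
\[
h(y)=c_{d,\alpha}\int\frac{F'(k(y))(k(z)-k(y))-F(k(z))+F(k(y))}{|z-y|^{d+\alpha}}\,dz>0 .
\]
Also $h(0)>0$, because $\bar k$ is maximal at $0$. For $|y|>1$,
\begin{equation}\label{htail}
h(y)=c_{d,\alpha}\int g(z)|y-z|^{-d-\alpha}dz .
\end{equation}
This gives (ii). Taking Fourier transforms, we get $\int h=1$, $Uh=\bar k$ and $\psi-J*\psi=h$. At infinity $D\psi=O(|y|^{-\beta-1})$ and $D^2\psi=O(|y|^{-\beta-2})$. As $\beta+2>d$, the Hessian is integrable with integral zero. The sign follows from \eqref{htail} and from \eqref{landis} with $s=\beta$ and $s=d+\alpha$.
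\end{proof}

For a finite measure $\pi$ we have $h^{(s)}*U\pi=s^{-\beta}\bar k(\cdot/s)*\pi$. This function is continuous, and
\begin{equation}\label{mean}
h^{(s)}*U\pi\le U\pi,\qquad \lim_{s\to0}h^{(s)}*U\pi=U\pi,\qquad \lim_{s\to\infty}s^\beta\, h^{(s)}*U\pi(0)=\bar k(0)\,\pi(\R^d).
\end{equation}

\section{Skorokhod embedding for multi-dimensional nonlinear martingales}

\subsection{The embedding theorems}

We consider $d$-dimensional processes $Y$ satisfying the following condition.

\begin{description}
\item[$(H_\lambda)$] Under each $P\in\cP$, $Y$ is a continuous local martingale with $Y_0=0$, and one adapted process $\qv Y$ is its quadratic variation under every $P$. The path-valued map $(Y,\qv Y)$ is quasi-continuous. Quasi-surely, \eqref{shape} holds and $\tr\qv Y$ is strictly increasing and unbounded.
\end{description}

\begin{definition}
A stopping time $\tau$ \emph{embeds} $\mu$ in $Y$ if $Y_\tau$ has law $\mu$ under every $P\in\cP$.
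\end{definition}

\begin{theorem}\label{main1}
Let $1/(d+2)<\lambda<1/d$ and let $Y$ satisfy $(H_\lambda)$. Let $\mu$ be a probability measure such that $U\mu$ is finite and continuous and, for some $\eps>0$,
\begin{equation}\label{margin}
U\mu(y)\le k(y)-\eps(1+|y|)^{-d-\alpha},\qquad y\in\R^d .
\end{equation}
Then $\mu$ is embedded in $Y$ by a quasi-continuous, non-randomized stopping time.
\end{theorem}

A $G$-Brownian motion satisfies $(H_\lambda)$ with $\lambda=\lambda(\Gamma):=\min_{a\in\Gamma}\lambda_{\min}(a)/\tr a$. We have $\lambda(\Gamma)<1/d$ unless all matrices in $\Gamma$ are scalar. Call $\Gamma$ \emph{rotation invariant} if $O\Gamma O^T=\Gamma$ for all orthogonal $O$. In that case the threshold and the kernel in Theorem \ref{main1} are sharp.

\begin{theorem}\label{main2}
Let $\Gamma$ be rotation invariant with $\lambda=\lambda(\Gamma)<1/d$, and let $\mu$ be a probability measure on $\R^d$.
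\begin{description}
\item[\rm(I)] If $\lambda>1/(d+2)$, the following are equivalent.
\begin{description}
\item[\rm(a)] $\int|y-z|^{-\beta}\mu(dz)\le|y|^{-\beta}$ for all $y\ne0$.
\item[\rm(b)] Under each $P\in\cP_\Gamma$ there is a randomized stopping time $\tau$ with $B_\tau\sim\mu$.
\item[\rm(c)] For every $t>0$, the law $\mu*p_t$ is embedded in $B$ by a quasi-continuous stopping time.
\item[\rm(d)] $\mu$ is a weak limit of laws embedded in $B$ by quasi-continuous stopping times.
\end{description}
\item[\rm(II)] If $\lambda\le1/(d+2)$, then {\rm(b)} holds only for $\mu=\delta_0$. In particular no other law is embedded in $B$ by any stopping time.
\end{description}
\end{theorem}

The third result identifies a classical process inside every martingale that satisfies \eqref{shape}.

\begin{theorem}\label{main3}
Let $1/(d+2)<\lambda<1/d$ and $\alpha=d+2-1/\lambda$.
\begin{description}
\item[\rm(i)] Let $Y$ satisfy $(H_\lambda)$ and let $t>0$. There are quasi-continuous stopping times $0=\tau_0\le\tau_1\le\cdots$ such that, under every $P\in\cP$, the increments $Y_{\tau_{n+1}}-Y_{\tau_n}$ are independent with density $p_t$.
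\item[\rm(ii)] Let $Y$ be a continuous local martingale on any filtered probability space, with $Y_0=0$, $\tr\qv Y_\infty=\infty$ and \eqref{shape}. There is a right-continuous increasing family $(T_t)_{t\ge0}$ of randomized stopping times such that $(Y_{T_t})_{t\ge0}$ is the isotropic $\alpha$-stable L\'evy process.
\end{description}
\end{theorem}

\begin{remark}
By Example \ref{stable}, the index $\alpha$ cannot be increased. By Example \ref{atom}, condition (a) alone does not give a non-randomized embedding of $\mu$ itself. We do not determine exactly which laws satisfying (a), but not the hypotheses of Theorem \ref{main1}, have a quasi-continuous embedding. For randomized embeddings of these laws see Remark \ref{medial}.
\end{remark}

\subsection{Repelling scenarios}

Necessity comes from the scenarios that push $B$ away from a given point as strongly as possible.

\begin{lemma}\label{repel}
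Let $\Gamma$ be rotation invariant with $\lambda=\lambda(\Gamma)\in(0,1/d)$, and let $\beta=1/\lambda-2$. There is a Borel family $(P^y)_{y\ne0}$ in $\cP_\Gamma$ such that $|B_t-y|^{-\beta}$ is a local martingale under $P^y$.
\end{lemma}

\begin{proof}
Take $a\in\Gamma$ and a unit vector $e$ with $ae\cdot e=\lambda\tr a$. Average $a$ over the orthogonal maps that fix $e$, and then rotate. This gives $a_1,a_2>0$ such that, for every unit vector $e$, the matrix $a(e)=a_1ee^T+a_2(I-ee^T)$ lies in $\Gamma$ and $a_1=\lambda\tr a(e)$. Solve
\[
dX_t=a\Big(\frac{X_t-y}{|X_t-y|}\Big)^{1/2}dW_t,\qquad X_0=0,
\]
up to the hitting time of $y$. By \eqref{landis}, $|X_t-y|^{-\beta}$ is a positive local martingale up to that time. Its paths are therefore bounded, so $y$ is never hit. Let $P^y$ be the law of $X$.
\end{proof}

These scenarios also let us control time by displacement.

\begin{lemma}\label{switch}
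For the family $\cP_\lambda$, stopping times $\sigma\le\tau$ and $R,t>0$,
\[
c(\tau-\sigma>t)\le2\,c(|B_\tau-B_\sigma|>R)+CR^2/t .
\]
\end{lemma}

\begin{proof}
Use versions of $\sigma,\tau$ in the unaugmented filtration, and fix $P\in\cP_\lambda$. Let $\sigma'$ be the first time after $\sigma$ at which $|B-B_\sigma|=2^{1/\beta}R$. Then $E_P[\sigma'-\sigma]=2^{2/\beta}R^2$. The time $\sigma'$ is a stopping time of the raw filtration, and $\sigma$, $B_\sigma$ and $\{\tau\ge\sigma'\}$ are determined by the path up to $\sigma'$.

Let $P'\in\cP_\lambda$ follow $P$ up to $\sigma'$, and afterwards $P^y$ with $y=B_\sigma-B_{\sigma'}$. By the maximal inequality for positive supermartingales, the conditional $P'$-probability of ever returning within distance $R$ of $B_\sigma$ is at most $1/2$. Hence
\[
P(\tau\ge\sigma')=P'(\tau\ge\sigma')\le2P'(|B_\tau-B_\sigma|>R).
\]
Markov's inequality for $\sigma'-\sigma$ completes the proof.
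\end{proof}

\subsection{Proofs of the embedding theorems}

Everything rests on the next proposition, which is proved in Section 4.

\begin{proposition}\label{basic}
For the family $\cP_\lambda$, some quasi-continuous stopping time embeds in $B$ a law $\nu$ with bounded density such that $\bar u:=k-U\nu$ is integrable and $0\le\bar u(y)\le C|y|^{-d-\alpha}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main1}]
\emph{Step 1: reduction to $\cP_\lambda$.} Put $\Lambda=\tr\qv Y$ and $\Phi=Y\circ\Lambda^{-1}$. The law of $\Phi$ under each $P\in\cP$ lies in $\cP_\lambda$. The strictly increasing unbounded paths form a $G_\delta$ set on which inversion is continuous. So $(\Phi,\Lambda^{-1})$ is quasi-continuous by Lemma \ref{qc}(i). If a quasi-continuous $\tau$ embeds $\mu$ in $B$ for $\cP_\lambda$, then the stopping time $\Lambda^{-1}(\tau\circ\Phi)$ embeds $\mu$ in $Y$, and it is quasi-continuous by Lemma \ref{qc}. From now on $\cP=\cP_\lambda$ and $Y=B$.

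\emph{Step 2: the first move.} By scaling, $\nu^{(r)}$ is embedded by a quasi-continuous stopping time $\tau^r$, and $u^r:=k-U\nu^{(r)}$ satisfies
\begin{equation}\label{ur}
u^r=r^\alpha\bar u^{(r)},\qquad 0\le u^r(y)\le Cr^{2\alpha}|y|^{-d-\alpha}.
\end{equation}
Call a law $\pi$ \emph{good} if it has a bounded density and $U\mu+\eps'\varpi\le U\pi\le k$ for some $\eps'>0$. We claim that $\nu^{(r)}$ is good for small $r$. As $U\mu$ is bounded, there is $\rho>0$ with $k\ge2\sup U\mu+2$ on $\{|y|\le2\rho\}$. For small $r$, the law $\nu^{(r)}$ gives mass at least $1/2$ to $\{|y|\le\rho\}$, so $U\nu^{(r)}\ge U\mu+1$ on that ball. Outside the ball use \eqref{margin} and \eqref{ur}.

\emph{Step 3: sweeping a ball.} Let $T$ be a quasi-continuous stopping time that embeds a good law $\pi$, and let $Q$ be an open ball. Put
\[
T^0=T,\qquad T^{i+1}=T^i+1_Q(B_{T^i})\,\tau^r\circ\vartheta_{T^i}.
\]
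Then $T^i$ embeds $\pi^i$, where $\pi^0=\pi$ and $\pi^{i+1}=1_{Q^c}\pi^i+(1_Q\pi^i)*\nu^{(r)}$. These laws have bounded densities and do not charge $\partial Q$. So each $T^i$ is quasi-continuous by Lemma \ref{qc}. Moreover,
\[
0\le U\pi-U\pi^N=\Big(\sum_{i<N}1_Q\pi^i\Big)*u^r\le k .
\]
Let $Q'$ be the concentric ball of twice the radius. For small $r$ we have $\int_{Q'}u^r(y-z)dy\ge\frac12r^\alpha\|\bar u\|$ for all $z\in Q$. Integrating the last display over $Q'$ gives $\sum_i\pi^i(Q)\le C_Qr^{-\alpha}$. Hence $\pi^N(Q)\to0$ as $N\to\infty$. By \eqref{ur}, uniformly in $N$,
\[
U\pi^N\ge U\pi-C_Qr^\alpha\varpi\qquad\text{outside }Q'.
\]
Using this bound outside $Q'$, the bound $U\pi-U\pi^N\le k$ inside $Q'$, and \eqref{mean}, we get everywhere
\[
U\pi^N\ge h^{(s)}*U\pi^N\ge h^{(s)}*U\pi-\|h^{(s)}\|_\infty\int_{Q'}k-C_Qr^\alpha .
\]
Suppose that, for some $s>0$,
\begin{equation}\label{allowed}
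\inf_{Q'}\big(h^{(s)}*U\pi-U\mu\big)>\|h^{(s)}\|_\infty\int_{Q'}k .
\end{equation}
Then, for small $r$, all the $\pi^N$ are good, and $\pi^N(Q)$ can be made arbitrarily small.

\emph{Step 4: iteration.} Let $(Q_n)_{n\ge1}$ list every ball with rational centre and radius infinitely often. Start from the good law $\pi_0=\nu^{(r)}$ and the time $T_0=\tau^r$ of Step 2. At stage $n$, check whether some $r,N$ in Step 3, applied to $\pi_{n-1}$ and $Q_n$, yield a good law that gives $Q_n$ mass at most $1/n$. If so, let $(\pi_n,T_n)$ be the result. Otherwise change nothing.

The potentials $U\pi_n$ decrease. For $f\in C_c(\R^d)$ the function $k*f$ is continuous and vanishes at infinity. So any vague limit point $\pi_\infty$ of $(\pi_n)$ has $U\pi_\infty=\lim U\pi_n$ a.e., and the whole sequence converges vaguely. By \eqref{mean}, $U\mu\le U\pi_\infty\le U\pi_n$ everywhere and $\pi_\infty(\R^d)=1$.

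Suppose $U\pi_\infty(y)>U\mu(y)$. By \eqref{mean}, $h^{(s)}*U\pi_\infty(y)>U\mu(y)$ for some $s$. Both sides are continuous. Hence a small rational ball $Q\ni y$ satisfies \eqref{allowed} for $\pi_\infty$, and therefore for every $\pi_n$. Then $\pi_n(Q)\le1/n$ infinitely often, and $\pi_\infty(Q)=0$. This shows that $U\pi_\infty\le U\mu$ holds $\pi_\infty$-a.e. As $U\pi_\infty$ is bounded, the domination principle gives $U\pi_\infty=U\mu$, that is, $\pi_\infty=\mu$.

\emph{Step 5: the limit time.} The laws $\pi_n$ are tight. By Lemma \ref{switch} with $\sigma=0$, the increasing limit $T_\infty=\lim T_n$ is q.s.\ finite, so it embeds $\mu$. By construction the sequence $(B_{T_n})$ is a Markov chain whose law does not depend on $P$. Hence the law of $B_{T_\infty}-B_{T_n}$ does not depend on $P$, and it tends to $\delta_0$. Lemma \ref{switch} now shows that $T_n\to T_\infty$ in capacity. By Lemma \ref{qc}(ii), $T_\infty$ is quasi-continuous.
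\end{proof}

We also need the compactness principle of Baxter and Chacon \cite{BC77} in the following form.

\begin{lemma}\label{compact}
Fix $P$. Let $T^n=(T^n_i)_i$ be countable families of stopping times such that $(T^n_i)_n$ is tight for each $i$. Along a subsequence, $(B,T^n)$ converges in law to $(B,T)$, where $T$ is a family of randomized stopping times.
\end{lemma}

\begin{proof}
Take a weakly convergent subsequence. Since the law of $B$ is fixed, $E[f(B)H(T^n)]$ converges for every bounded Borel $f$ and bounded continuous $H$. So the identity $E[(f-E_P[f|\cF_s])H(T^n\wedge s)]=0$ passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For every $\lambda<1/d$, (b) implies (a), by optional sampling of the positive supermartingale $|B_t-y|^{-\beta}$ under $P^y$. If $\lambda\le1/(d+2)$, then $\beta\ge d$. Integrate (a) in $y$ over an open ball whose closure avoids $0$. The right side is finite, while the left side is infinite if $\mu$ charges the ball. This proves (II).

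Now let $\lambda>1/(d+2)$. If (a) holds, then $\mu*p_t$ has a continuous potential and
\[
U(\mu*p_t)\le p_t*k=k-\int_0^tp_s\,ds\le k-\eps\varpi
\]
for some $\eps>0$. So (c) follows from Theorem \ref{main1}. Clearly (c) implies (d). Embedded laws satisfy (a), and (a) is preserved under weak limits by lower semicontinuity of the kernel. Thus (d) implies (a).

It remains to derive (b) from (a). By the time change of Step 1 it suffices to treat $P\in\cP_\lambda$. Let $\tau_n$ embed $\mu*p_{1/n}$ for $\cP_\lambda$. By Lemma \ref{switch} the sequence $(\tau_n)$ is tight. Lemma \ref{compact} gives a randomized stopping time $\tau$ with $B_\tau\sim\mu$.
\end{proof}

\begin{remark}\label{medial}
Suppose that a medial limit exists, as it does under the continuum hypothesis; see \cite{Nutz}. Then one randomized time serves for all $P$ in (b). Indeed, with $\tau_n$ as above, $f\mapsto\operatorname{lim\,med}f(\tau_n(\omega))$, $f\in C_c[0,\infty)$, defines a kernel that does not depend on $P$. Medial limits commute with each $E_P$, and $(\tau_n)$ is tight. Hence this kernel is, under every $P$, the conditional law of a randomized stopping time $\tau$ with $B_\tau\sim\mu$. No other statement in this paper uses medial limits.
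\end{remark}

\begin{proof}[Proof of Theorem \ref{main3}]
Again it suffices to treat $\cP_\lambda$. In (ii) we use the right-continuous inverse of $\tr\qv Y$, noting that $Y$ is constant wherever $\tr\qv Y$ is.

As shown above, $p_t$ is embedded by a quasi-continuous stopping time $\tau$. Putting $\tau_{n+1}=\tau_n+\tau\circ\vartheta_{\tau_n}$ gives (i).

For (ii), let $(\tau^n_i)_i$ be the times in (i) for $t=2^{-n}$, and put $T^n_t=\tau^n_{\lfloor2^nt\rfloor}$ for dyadic $t$. For large $n$ the time $T^n_t$ embeds $p_t$, so $(T^n_t)_n$ is tight by Lemma \ref{switch}. Lemma \ref{compact} gives increasing randomized stopping times $T_t$, $t$ dyadic, such that $(B_{T_t})$ has the finite-dimensional laws of the stable process. Replace $T_t$ by its right limit $T_{t+}$, $t\ge0$. As $B$ is continuous, $(B_{T_{t+}})$ is the right-continuous stable process.
\end{proof}

\section{Construction of the basic embedding}

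In this section we prove Proposition \ref{basic}. Throughout, $P$ is an arbitrary element of $\cP_\lambda$, and all estimates are uniform in $P$.

Let $\mathbb W$ be the space of pairs formed by a path in $\Omega$ and an absolutely continuous matrix path that starts at $0$ and has derivative in $\Gamma_\lambda$. It carries the topology of locally uniform convergence. The map $\mathbf B=(B,\qv B)$ is quasi-continuous and $\mathbb W$-valued. The formulas below involve only Stieltjes integrals, so they make sense for every element of $\mathbb W$.

Let $S,S'$ be separable metric spaces. A \emph{rule} is a Borel map $(s,\mathbf w)\mapsto(\sigma,s')$ from $S\times\mathbb W$ to $[0,\infty)\times S'$ with two properties. First, the output depends only on $s$ and on $\mathbf w$ up to time $\sigma$. Second, for each $s$ the map is q.s.\ jointly continuous at $(s,\mathbf B)$. By Lemma \ref{qc}(i), a rule with fixed $s$ produces a quasi-continuous stopping time.

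Applying a second rule to $s'$ and to the path shifted by $\sigma$ gives a rule again. Indeed, the shift is continuous, the discontinuity set of the second rule is Borel, and the conditional law of $\vartheta_\sigma$ lies in $\cP_\lambda$.

\subsection{One cycle}

For $x\in\R^d$ and $m\in L^1(\R^d)$ put
\[
\eta(x,m)=h_x+J*m-m .
\]
This function has integral one. Call $(x,m)$ \emph{admissible} if $m\ge0$ and $\eta(x,m)\ge0$. In that case $\eta(x,m)$ is the law of a stopped random walk with initial density $h_x$, step density $J$ and occupation density $m$. The next lemma applies the same stopping rule to another initial density.

\begin{lemma}\label{M}
Let $(x,m)$ be admissible. Put
\[
\varrho=\frac{m}{h_x+J*m}\in[0,1],\qquad \cT f=\varrho\,(J*f),\qquad \cM\zeta=\sum_{i\ge0}\cT^i(\varrho\zeta).
\]
Then $\cM h_x=m$. For $0\le\zeta\le2h_x$ we have $\zeta+J*\cM\zeta-\cM\zeta\ge0$, and on this set $(x,m,\zeta)\mapsto\cM\zeta$ is continuous in $L^1$.
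\end{lemma}

\begin{proof}
Since $m=\varrho h_x+\cT m$, we have $m=\sum_{i<n}\cT^i(\varrho h_x)+\cT^nm$. So $\cT^nm$ decreases to some $f\ge0$ with $f=\cT f\le J*f$. Both $f$ and $J*f$ have the same integral, so $f=J*f$. The Fourier transform gives $f=0$, and thus $\cM h_x=m$. The inequality follows from $\cM\zeta=\varrho(\zeta+J*\cM\zeta)$.

Each term of the series is continuous in $(x,m,\zeta)$, by dominated convergence along a.e.\ convergent subsequences. The remainder after $n$ terms has norm at most $2\|\cT^nm\|$. This bound is continuous in $(x,m)$ and decreases to $0$. Hence the sum is continuous.
\end{proof}

For $s\in[0,1]$ let $\sigma[s]=\inf\{t\ge0:\ t+\sup_{v\le t}|B_v|\ge s\}$. This time is continuous in $s$ and in the path. A \emph{step of size $s$ from $x$} is given by a stopping time $\sigma\le\sigma[s]$. It produces
\[
x'=x+B_\sigma,\qquad \ell=\frac12\int_0^\sigma(D^2\psi)_{x+B_t}:d\qv B_t,\qquad \zeta=\eta(x',\ell).
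\]
Since $\psi-J*\psi=h$, we have $\zeta=h_{x'}-\frac12\int_0^\sigma(D^2h)_{x+B_t}:d\qv B_t$. Put $b=h1_{\{|y|\le4\}}$. It\^o's formula and Lemma \ref{kernel} give a constant $C_0\ge1$ such that
\begin{equation}\label{step}
E_P\zeta=h_x,\qquad|\zeta-h_x|\le C_0s\,h_x,\qquad\int\ell=0,\qquad\ell\ge-C_0s\,b_z\quad\text{if }|z-x|\le1 .
\end{equation}
The last inequality is the place where the sign in Lemma \ref{kernel}(iii) is used. Since $\tr\qv B_t=t$ and $\sigma\le1$, Doob's inequality also gives
\begin{equation}\label{doob}
E_P\Big[\sigma+\sup_{t\le\sigma}|B_t|\Big]\le3(E_P\sigma)^{1/2}.
\end{equation}

In the following lemma $v$ is the repair, and $\{Z=0\}$ is the event on which the walk is stopped.

\begin{lemma}\label{cycle}
Let $L\ge1$. There is a rule, called a \emph{cycle}, with the following input and output. The input is an admissible pair $(x,m)$ and an intensity $\theta\in[0,1]$. The output is a time $\sigma\le2$, an admissible pair $(\hat x,\hat m)$ with $\hat x=x+B_\sigma$, a number $Z\ge0$, and a function $v\ge0$ in $L^1$ that depends only on the input. Moreover:
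\begin{description}
\item[\rm(i)] $|\hat x-x|\le2$, $\|\hat m\|\le2\|m\|+3$, $\|v\|\le2$, and $v(y)=0$ for $|y-x|>4$. If $Z=0$, then $\|\hat m\|\le1$. If $\theta=0$, then $\sigma=0$, $\hat m=m$, $v=0$ and $Z=1$.
\item[\rm(ii)] $E_P\,\eta(\hat x,\hat m)=\eta(x,m+v)$ and $E_P\|\hat m\|=\|m\|+\|v\|$.
\item[\rm(iii)] $\|v\|\le C\big(P(Z=0)+L^{-1/2}\big)$ and $P(0<Z<\frac12)\le CL^{-1/2}$.
\item[\rm(iv)] If $\theta=1$, then $E_P\sigma\ge c_1>0$.
\end{description}
\end{lemma}

\begin{proof}
\emph{Step 1: repair.} Put $w=(\theta b_x-m)^+$ and $m_1=m+w$. Where $w=0$ we have $\eta(x,m_1)=\eta(x,m)+J*w$. Where $w>0$ we have $m_1\le h_x$. In both cases $\eta(x,m_1)\ge J*w$. As $w$ is supported within distance $4$ of $x$, \eqref{J} gives $c_0>0$ such that
\begin{equation}\label{gain}
\eta(x,m_1)\ge4q\,h_x,\qquad q:=c_0\|w\| .
\end{equation}
Integration shows that $q\le1/4$. Put $v=w+qb_x$. Then $\|v\|\le2$ and $\|v\|\le Cq$.

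\emph{Step 2: a coin toss.} Make a step of size $q/C_0$ from $x$, with the stopping time
\[
\sigma_1=\sigma[q/C_0]\wedge\inf\{t\ge0:\ 1+LB^1_t\notin(0,1+q)\}.
\]
Let $x',\ell,\zeta$ be its output. Put $Z=1+LB^1_{\sigma_1}\in[0,1+q]$ and $m_2=Zm_1+\ell+qb_x$. By \eqref{step}, $m_2\ge Zm_1\ge Z\theta b_x$. By \eqref{step} and \eqref{gain},
\begin{align*}
\eta(x',m_2)&=\zeta+Z\big(\eta(x,m_1)-h_x\big)+q(J*b_x-b_x)\\
&\ge\big(1-q-(1+q)(1-4q)-q\big)h_x\ge0 .
\end{align*}
So $(x',m_2)$ is admissible, and $\|m_2\|=Z\|m_1\|+q\|b\|$. Since $E_PZ=1$ and $E_P\zeta=h_x$, the pair $(x',m_2)$ satisfies both identities in (ii).

\emph{Step 3: a move.} Along the shifted path make a step of size $s=\theta(Z\wedge1)/(2C_0)$ from $x'$, with stopping time $\sigma[s]$. Let $\hat x,\ell',\zeta'$ be its output. Put $\hat m=\cM\zeta'+\ell'$, where $\cM$ is the operator of Lemma \ref{M} for $(x',m_2)$. By \eqref{step}, $\frac12h_{x'}\le\zeta'\le\frac32h_{x'}$. Hence
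\[
\hat m\ge\tfrac12m_2-C_0s\,b_x\ge0,\qquad\|\hat m\|=\int\cM\zeta'\le\tfrac32\|m_2\|,\qquad\eta(\hat x,\hat m)=\zeta'+J*\cM\zeta'-\cM\zeta'\ge0 .
\]
Given $\cF_{\sigma_1}$, the functions $\zeta'$ and $\cM\zeta'$ have means $h_{x'}$ and $m_2$. Let $\sigma$ be the total duration of the two steps. Then (i) and (ii) hold.

\emph{Step 4: the estimates.} From $E_PZ=1$ and $Z\le1+q$ we get
\begin{equation}\label{coin}
q\,P(Z=1+q)\le E_P(1-Z)^+\le q .
\end{equation}
In particular $P(Z<\frac12)\le2q\le\frac12$. If $\theta=1$, the move therefore has size at least $1/(4C_0)$ with probability at least $\frac12$. So (iv) follows from \eqref{doob}.

Assertion (iii) is now clear when $q\le L^{-1/2}$. Let $q>L^{-1/2}$ and $F=\{0<Z<1+q\}$. We have $\lambda E_P\sigma_1\le E_P|B^1_{\sigma_1}|^2\le L^{-2}$. On $F$ we have $\sigma_1=\sigma[q/C_0]$, so \eqref{doob} gives $P(F)\le C/(Lq)\le CL^{-1/2}$. By \eqref{coin},
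\[
q\big(1-P(Z=0)-P(F)\big)\le P(Z=0)+P(F).
\]
Thus $q\le2P(Z=0)+2P(F)$, which proves (iii).

\emph{Step 5: continuity.} By Lemma \ref{M} and the $L^1$-continuity of translations, every operation above is continuous, except for the exit time in Step 2. If $q=0$, then $\sigma_1$ is continuous because $\sigma_1\le q/C_0$. If $q>0$, the exit time is jointly continuous in $q$ and the path at every path that leaves the open and the closed interval at the same time. This holds $P$-a.s., since $B^1$ is a Brownian motion run with a strictly increasing, continuous and unbounded clock. Hence the cycle is a rule.
\end{proof}

\subsection{Absorbing the repairs}

Let $\mathcal U$ be the set of $u\in L^1(\R^d)$ such that $u\ge0$ and $\mu_u:=\delta_0+Au$ is a probability measure. Fix a smooth $\chi$ supported in the open unit ball, with $0\le\chi\le1=\chi(0)$, and put $\chi^R=\chi(\cdot/R)$. Since $\|A\chi^R\|_\infty\le CR^{-\alpha}$,
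\begin{equation}\label{test}
\Big|\int\chi^R\,d(\delta_x+Aw)-\chi^R(x)\Big|\le CR^{-\alpha}\|w\|,\qquad w\in L^1(\R^d).
\end{equation}
So $\mu_u$ is close to $\delta_0$ when $\|u\|$ is small. Put $\phi=h*J$. Then $\phi\asymp\varpi$ and $A\phi=\phi-h$. Consequently
\begin{equation}\label{phi}
\phi^{(\rho)}=\delta_0+A\big[\rho^\alpha(g+\phi)^{(\rho)}\big],\qquad A\phi^{(\rho)}\le\rho^{-\alpha}\phi^{(\rho)} .
\end{equation}

\begin{proposition}\label{round}
Let $K\ge1$ and $\rho,\eps\in(0,1)$. There are $r\in(0,\rho)$, $K'<\infty$ and a rule that assigns to each $u\in\mathcal U$ with $\|u\|\le K$ a bounded time $\sigma$ and $u'\in\mathcal U$ with $\|u'\|\le K'$, such that
\begin{equation}\label{roundeq}
E_P[\delta_{B_\sigma}*\mu_{u'}]=\mu_u*\phi^{(r)}*\phi^{(\rho)},\qquad P(\|u'\|>C_1\rho^\alpha)\le\eps .
\end{equation}
Here $C_1=2\|g\|+2$.
\end{proposition}

\begin{proof}
We use parameters $M\ge K+1$, $r<\rho$, $N\in\mathbb N$ and $L\ge N^2$. They will be chosen in this order.

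\emph{Step 1: the scheme.} We run cycles at scale $r$. That is, we apply Lemma \ref{cycle} to $r^{-1}B_{r^2t}$ and dilate all functions by $f\mapsto f^{(r)}$. Lengths are multiplied by $r$ and times by $r^2$, while $L^1$ norms are unchanged. In this proof,
\begin{equation}\label{etar}
\eta(x,m)=h^{(r)}_x+J^{(r)}*m-m=\delta_x+A\big[r^\alpha(g^{(r)}_x+J^{(r)}*m)\big].
\end{equation}
Start from $x_0=0$ and $m_0=h^{(r)}+r^{-\alpha}h^{(r)}*u$. Then $\eta(0,m_0)=\mu_u*\phi^{(r)}$, so $(x_0,m_0)$ is admissible. Put $V_0=0$ and $\kappa_0=1$, and define
\[
S_n=|x_n|+r^\alpha\|m_n\|+\|V_n\|,\qquad\theta_n=\kappa_n\big((M+1-S_n)^+\wedge1\big).
\]
For $0\le n<N$, run a cycle from $(x_n,m_n)$ with intensity $\theta_n$. Call its output $(x_{n+1},m_{n+1})$, $Z_n$ and $v_n$, and put
\[
V_{n+1}=V_n+v_n,\qquad\kappa_{n+1}=\kappa_n(2Z_n\wedge1).
\]
Let $\sigma\le2Nr^2$ be the total duration, so that $x_N=B_\sigma$. This defines a rule.

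By Lemma \ref{cycle}(i), $S_{n+1}\le2S_n+7$, and nothing changes once $S_n\ge M+1$. Since $S_0\le M$, we always have $S_n\le M':=2M+9$, and $V_n$ is supported in $\{|y|\le M'\}$. By Lemma \ref{cycle}(ii),
\begin{equation}\label{mart}
\eta(x_n,m_n-V_n)\quad\text{and}\quad\|m_n\|-\|V_n\|\qquad\text{are $P$-martingales.}
\end{equation}

\emph{Step 2: choice of $M$.} The event $Z_n=0$ occurs at most once, because all later intensities vanish. Lemma \ref{cycle}(iii) and $L\ge N^2$ therefore give the key bound
\[
E_P\|V_N\|\le C(1+NL^{-1/2})\le2C ,
\]
which does not depend on $r$ or $N$. Let $j$ be the first $n\le N$ with $S_n>M$, and $j=N$ if there is none. By \eqref{mart}, $E_P[r^\alpha\|m_j\|+\|V_j\|]\le CK$. Now test the first martingale in \eqref{mart} with $\chi^R$, at the times $0$ and $j$. By \eqref{etar} and \eqref{test},
\[
P(|x_j|\ge R)\le E_P[1-\chi^R(x_j)]\le CKR^{-\alpha}.
\]
So we can fix $M$, depending only on $K$ and $\eps$, such that $P(\max_nS_n>M)=P(S_j>M)\le\eps/3$.

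\emph{Step 3: choice of $r$.} Write $(x,m,V)=(x_N,m_N,V_N)$ and $\mu'=\phi^{(\rho)}*\eta(x,m-V)$. By \eqref{mart}, $E_P\mu'=\mu_u*\phi^{(r)}*\phi^{(\rho)}$. By \eqref{phi} and \eqref{etar}, $\mu'=\delta_x+A\tilde u$, where
\[
\tilde u=\rho^\alpha(g+\phi)^{(\rho)}_x+r^\alpha\phi^{(\rho)}*\big(g^{(r)}_x+J^{(r)}*m\big)-e,\qquad e=r^\alpha\phi^{(\rho)}*J^{(r)}*V .
\]
Using the inequality in \eqref{phi} for the second bound, we obtain
\begin{equation}\label{absorb}
\tilde u\ge\rho^\alpha\phi^{(\rho)}_x-e,\qquad\mu'\ge\phi^{(\rho)}*\eta(x,m)-\rho^{-\alpha}e .
\end{equation}
Let $c',C'$ denote positive constants that depend only on $d,\lambda,M,\rho$. By \eqref{J} and the bounds on $V$, we have $e\le C'r^\alpha\varpi$. Recall that $|x|+r^\alpha\|m\|\le M'$. By \eqref{etar} and \eqref{test}, the probability density $\eta(x,m)$ gives mass at least $\frac12$ to a ball around $0$ whose radius depends only on $d,\lambda,M$. Hence both leading terms in \eqref{absorb} are at least $c'\varpi$.

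We fix $r$ so small that $\tilde u\ge0$ and $\mu'\ge0$ on every path. Then $u'=\tilde u(\cdot+x)$ belongs to $\mathcal U$, depends continuously on $(x,m,V)$, and satisfies $\delta_x*\mu_{u'}=\mu'$. This proves the identity in \eqref{roundeq}. Moreover,
\[
\|u'\|\le\rho^\alpha(\|g\|+1)+r^\alpha(\|g\|+\|m_N\|).
\]
So $\|u'\|\le K':=C_1+M'$ always, and $\|u'\|\le C_1\rho^\alpha$ whenever $\|m_N\|\le1$.

\emph{Step 4: choice of $N$ and $L$.} By Lemma \ref{cycle}(iv),
\[
c_1r^2\sum_{n<N}P(\theta_n=1)\le E_P\sigma=E_P|B_\sigma|^2\le M'^2 .
\]
Fix $N$ so large that $P(\theta_n=1\text{ for all }n<N)\le\eps/3$. By Lemma \ref{cycle}(iii), we can then fix $L\ge N^2$ so that $P(0<Z_n<\frac12\text{ for some }n<N)\le\eps/3$. Outside these two events and the event in Step 2, some $\kappa_n$ is less than $1$, and hence some $Z_n$ equals $0$. Then $\|m_N\|\le1$ by Lemma \ref{cycle}(i). This proves the estimate in \eqref{roundeq}.
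\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
Start from $\tau_0=0$ and $u_0=0$. For $n\ge1$, apply Proposition \ref{round} after time $\tau_{n-1}$ to $u_{n-1}$, with $\rho=\eps=2^{-n}$ and with the deterministic bound on $\|u_{n-1}\|$ from the previous stage. We obtain deterministic numbers $r_n<2^{-n}$, quasi-continuous stopping times $\tau_n$ and random $u_n\in\mathcal U$. Let $(s_j)$ be the sequence $2^{-1},r_1,2^{-2},r_2,\dots$, so that $s_j\le2^{-j/2}$. By induction,
\begin{equation}\label{nun}
E_P[\delta_{B_{\tau_n}}*\mu_{u_n}]=\nu_n:=\phi^{(s_1)}*\cdots*\phi^{(s_{2n})},\qquad P(\|u_n\|>C_12^{-n\alpha})\le2^{-n}.
\end{equation}

Test the identity in \eqref{roundeq} for stage $n+1$ with $\chi^R$. Apply \eqref{test} to both sides, outside the exceptional events in \eqref{nun} for $n$ and $n+1$. This gives
\[
P(|B_{\tau_{n+1}}-B_{\tau_n}|\ge R)\le2^{1-n}+C2^{-n\alpha}R^{-\alpha}.
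\]
Lemma \ref{switch} with $R=t=2^{-n/2}$ shows that $\sum_nc(\tau_{n+1}-\tau_n>2^{-n/2})<\infty$. So $\tau_n$ converges q.s.\ and in capacity to a stopping time $\tau$, which is quasi-continuous by Lemma \ref{qc}(ii).

For $\varphi\in C_c^\infty(\R^d)$,
\[
\Big|\int\varphi\,d(\delta_{B_{\tau_n}}*\mu_{u_n})-\varphi(B_{\tau_n})\Big|\le2\|\varphi\|_\infty\wedge\big(\|A\varphi\|_\infty\|u_n\|\big).
\]
By \eqref{nun}, $E_P\varphi(B_\tau)=\lim\int\varphi\,d\nu_n$. Thus $\tau$ embeds $\nu:=\lim\nu_n$, which has a density bounded by $\|\phi^{(s_1)}\|_\infty$.

By \eqref{phi} and telescoping, $\nu=\delta_0+A\bar u$, that is, $k-U\nu=\bar u$, where
\[
\bar u=\sum_{j\ge1}s_j^\alpha\;\phi^{(s_1)}*\cdots*\phi^{(s_{j-1})}*(g+\phi)^{(s_j)} .
\]
This function is nonnegative and integrable. In each convolution the $i$-th factor is at most $Cs_i^\alpha|z|^{-d-\alpha}$. All factors have norm $1$, except the last one, which has norm $\|g\|+1$. If $y=\sum z_i$, then $|z_i|\ge|y|/(2i^2)$ for some $i$. So each convolution is bounded at $y$ by
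\[
C\sum_is_i^\alpha(2i^2)^{d+\alpha}|y|^{-d-\alpha}\le C|y|^{-d-\alpha}.
\]
Summing over $j$ completes the proof.
\end{proof}

\section{Examples and counterexamples}

In this section $\Gamma$ is rotation invariant and $\lambda=\lambda(\Gamma)<1/d$. In the first, second and fourth examples we assume $\lambda>1/(d+2)$. The first example shows that non-trivial embeddable laws must have heavy tails.

\begin{example}\label{moment}
If $\mu$ satisfies (a) of Theorem \ref{main2} and $\int|y|^\alpha\mu(dy)<\infty$, then $\mu=\delta_0$. Indeed, $u=k-U\mu$ is nonnegative, and Parseval's formula gives
\[
\int u(y)e^{-\eps^2|y|^2/2}dy=(2\pi)^{-d/2}\iint\frac{1-\cos(\eps\xi\cdot y)}{|\eps\xi|^\alpha}\,\mu(dy)\,e^{-|\xi|^2/2}d\xi .
\]
The fraction is at most $2|y|^\alpha$ and tends to $0$ with $\eps$. So $u=0$ a.e. In particular, no non-degenerate Gaussian law can be embedded. Likewise, the law of $B$ at the exit time from a bounded neighbourhood of $0$ always depends on $P$.
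\end{example}

\begin{example}\label{stable}
Let $0<\gamma\le2$. The isotropic $\gamma$-stable law is embedded in $B$ by a quasi-continuous stopping time if and only if $\gamma\le\alpha$. For $\gamma>\alpha$ it has a finite moment of order $\alpha$, so even (b) of Theorem \ref{main2} fails by Example \ref{moment}. For $\gamma\le\alpha$, the process $B$ satisfies $(H_{\lambda'})$ with $\lambda'=1/(d+2-\gamma)\le\lambda$, and Theorem \ref{main3}(i) applies.
\end{example}

\begin{example}
Let $\Gamma=\{\underline\sigma^2I\le a\le\overline\sigma^2I\}$ and $K=\overline\sigma^2/\underline\sigma^2>1$. Then $1/\lambda=1+(d-1)K$, so
\[
\beta=(d-1)K-1,\qquad\alpha=d+1-(d-1)K .
\]
A law other than $\delta_0$ can be embedded if and only if $K<(d+1)/(d-1)$. The Cauchy law can be embedded if and only if $K\le d/(d-1)$. In the plane these conditions read $K<3$ and $K\le2$.
\end{example}

The last example shows that Theorem \ref{main1} needs some hypothesis beyond $U\mu\le k$.

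\begin{example}\label{atom}
The law $\mu=\frac12\delta_0+\frac12p_1$ satisfies (a), but no non-randomized stopping time embeds it. Take $P\in\cP_\Gamma$ with constant covariance. Under $P$ the process never returns to $0$, so an embedding would have $P(\tau=0)=\frac12$. This contradicts Blumenthal's zero--one law.
\end{example}

\begin{thebibliography}{99}
\bibitem{BC74} J. R. Baxter and R. V. Chacon, Potentials of stopped distributions, \emph{Illinois J. Math.} 18 (1974), 649--656.
\bibitem{BC77} J. R. Baxter and R. V. Chacon, Enlargement of $\sigma$-algebras and compactness of time changes, \emph{Canad. J. Math.} 29 (1977), 1055--1065.
\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes, \emph{Trans. Amer. Math. Soc.} 95 (1960), 263--273.
\bibitem{CW} R. V. Chacon and J. B. Walsh, One-dimensional potential embedding, \emph{S\'eminaire de Probabilit\'es X}, Springer, 1976, 19--23.
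\bibitem{CK} A. M. G. Cox and S. K\"allblad, Model-independent bounds for Asian options: a dynamic programming approach, \emph{SIAM J. Control Optim.} 55 (2017), 3409--3436.
\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, \emph{Potential Anal.} 34 (2011), 139--161.
\bibitem{DNS} Y. Dolinsky, M. Nutz and H. M. Soner, Weak approximation of $G$-expectations, \emph{Stochastic Process. Appl.} 122 (2012), 664--675.
\bibitem{Eldan} R. Eldan, Skorokhod embeddings via stochastic flows on the space of Gaussian measures, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 1259--1280.
\bibitem{Falkner} N. Falkner, On Skorohod embedding in $n$-dimensional Brownian motion by means of natural stopping times, \emph{S\'eminaire de Probabilit\'es XIV}, Springer, 1980, 357--391.
\bibitem{Landis} E. M. Landis, \emph{Second Order Equations of Elliptic and Parabolic Type}, Amer. Math. Soc., 1998.
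\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.
\bibitem{Liu} G. Liu, Exit times for semimartingales under nonlinear expectation, arXiv:1812.00838.
\bibitem{LPW} G. Liu, S. Peng and F. Wang, On the exit times of SDEs driven by $G$-Brownian motion, arXiv:1804.05610.
\bibitem{Nutz} M. Nutz, Pathwise construction of stochastic integrals, \emph{Electron. Commun. Probab.} 17 (2012), no.~24.
\bibitem{NvH} M. Nutz and R. van Handel, Constructing sublinear expectations on path space, \emph{Stochastic Process. Appl.} 123 (2013), 3100--3121.
\bibitem{Obloj} J. Ob\l\'oj, The Skorokhod embedding problem and its offspring, \emph{Probab. Surv.} 1 (2004), 321--392.
\bibitem{Peng} S. Peng, \emph{Nonlinear Expectations and Stochastic Calculus under Uncertainty}, Springer, 2019.
\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.
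\bibitem{Rost} H. Rost, The stopping distributions of a Markov process, \emph{Invent. Math.} 14 (1971), 1--16.
\bibitem{Silvestre} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.
\bibitem{Song} Y. Song, Properties of hitting times for $G$-martingales and their applications, \emph{Stochastic Process. Appl.} 121 (2011), 1770--1784.
\end{thebibliography}

\end{document}
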